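\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{paragr}[subsubsection]{}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\oCat}{\Cat_{\omega}}
\newcommand{\opCat}[1]{\Cat_{\omega,#1}}
\newcommand{\Hpol}{\mathsf H^{\mathrm{pol}}}
\newcommand{\Hk}[1]{\mathsf H^{#1,\mathrm{pol}}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Dsk}[1]{\mathbb D_{#1}}
\newcommand{\Sph}[1]{\mathbb S_{#1}}
\newcommand{\trk}[1]{\mathsf{tr}_{#1}}
\newcommand{\cosk}[1]{\mathsf{cosk}_{#1}}
\newcommand{\sce}{\mathsf s}
\newcommand{\tge}{\mathsf t}
\newcommand{\BG}{\mathrm B\Gamma}
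\newcommand{\EG}{\mathrm E\Gamma}
\newcommand{\bu}{\mathbf u}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Polygraphic homology and strict inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A strict $(\omega,k)$-category has two polygraphic homologies, computed
with resolutions in $\omega$-categories and in $(\omega,k)$-categories.
Guetta and M\'etayer proved that they agree for $1$-categories and left the
general case open. We show that, for $m\leq k<\omega$, they agree on all
$(n,m)$-categories if and only if $n\leq1$, $m=0$ or $k\geq m+2$. In
particular, they agree for all strict $\omega$-groupoids. They differ for a
finite $(2,1)$-category with three objects. We also prove that a strict
$\omega$-category whose cells are weakly invertible is weakly equivalent to
a strict $\omega$-groupoid.
\end{abstract}

\maketitle

\section{Introduction}

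The polygraphic homology $\Hpol(C)$ of a strict $\omega$-category $C$,
introduced in \cite{Met03}, is the abelianization $\lambda X$ of a cofibrant
replacement $X$ of $C$ in the folk model structure on $\oCat$ \cite{LMW10}.
Suppose that $C$ is an $(\omega,k)$-category, so that its cells of dimension
$>k$ are invertible. One may then take the replacement in the category
$\opCat k$ of $(\omega,k)$-categories, where it is often much smaller, as
inverses need not be resolved. The result is a second complex $\Hk k(C)$,
which comes with a natural morphism
\[
  \theta^k_C\colon\Hpol(C)\to\Hk k(C)
\]
in the derived category. Guetta and M\'etayer \cite{GM26} ask when
$\theta^k_C$ is an isomorphism. Their main theorem says that it is one when
$C$ is a $1$-category and $k\geq1$, or a groupoid and $k\geq0$. The general
case is stated as open in \cite[6.3.4]{GM26}.

Call $C$ an \emph{$(n,m)$-category} if its cells are identities above
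dimension $n$ and invertible above dimension $m$. Our main result
(Theorem~\ref{thm:main}) settles the question for each of these classes:
\begin{quote}
\emph{Let $0\leq m\leq n\leq\omega$ and $m\leq k<\omega$. The morphism
$\theta^k_C$ is an isomorphism for every $(n,m)$-category $C$ if and only if
$n\leq1$, $m=0$ or $k\geq m+2$.}
\end{quote}
Thus groupoids can be replaced by arbitrary strict $\omega$-groupoids in the
theorem of \cite{GM26}. In general, resolutions may be taken with strict
inverses provided one leaves a margin of two dimensions, and this margin
cannot be reduced.

One of the counterexamples is very small. Start from the ordered set
$0<1<2$, give each of the arrows $0\to1$ and $1\to2$ an automorphism of order
two, and give the arrow $0\to2$ none. The resulting $(2,1)$-category $C_1$
satisfies
\[
  \Hpol_5(C_1)\neq0,\qquad \Hk1_5(C_1)=\Hk2_5(C_1)=0 .
\]

We also show that, for every $(\omega,k)$-category $C$, the morphism
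$\theta^k_C$ is bijective on homology in degrees $\leq k+2$ and surjective in
degree $k+3$ (Theorem~\ref{thm:range}). The bound $k+2$ is optimal for each
$k\geq2$. For $k=1$ we do not decide whether it can be raised from $3$ to
$4$.

The earlier results go through the classical homology of categories. It was
identified with $\Hpol$ by Lafont and M\'etayer \cite{LM09} for monoids and
by Guetta \cite{Gue21} in general, and with $\Hk k$ in \cite{GM26}, the case
$k=1$ going back to Guiraud and Malbos \cite{GuMa12}. This route is closed in
higher dimensions, where polygraphic homology differs from the homology of
the nerve. We compare the resolutions themselves, by means of two auxiliary
results.

The first is a strictification theorem (Theorem~\ref{thm:strict}). Let
$\pi^k$ be the reflection of $\oCat$ onto $\opCat k$, and let $X$ be an
$\omega$-category whose cells of dimension $>m$ are weakly invertible. Then
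$X\to\pi^kX$ is a weak equivalence if $k\geq m+2$, and also if $m=0$ and $X$
is cofibrant. The starting point is the Eckmann--Hilton argument, as used by
Simpson \cite{Sim98} and Ara \cite{Ara13}. The case $m=0$ concerns the
$\omega$-groupoids with weak inverses of Kapranov and Voevodsky \cite{KV91}.
Ara \cite{Ara13} strictifies them in dimension $3$, by a pseudo-functor, and
asks whether they model more homotopy types than strict $\omega$-groupoids.
Corollary~\ref{cor:gpd} shows that they do not.

The second is an obstruction. If $W$ is a contractible $(\omega,1)$-category
with one object, not necessarily cofibrant, then $H_4(\lambda W)=0$. We
construct a cocycle which shows that this fails when the $2$-cells of $W$ are
only weakly invertible. The counterexamples are designed so that their
resolutions in $\oCat$ contain such a $W$.

\subsection*{Organization of the paper}
Section~\ref{sec:basics} fixes the notation. Section~\ref{sec:strict}
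contains the positive results. Section~\ref{sec:obstruction} constructs the
obstruction and Section~\ref{sec:examples} the counterexamples. The two
halves are put together in Section~\ref{sec:comparison}.

\section{Basic notions}\label{sec:basics}

\subsection{Strict \texorpdfstring{$(n,m)$}{(n,m)}-categories}

\begin{paragr}
All $\omega$-categories and their morphisms are strict. Compositions are
written in diagrammatic order: $x*_iy$ is defined when $\tge_ix=\sce_iy$. We
write $x\colon\sce x\to\tge x$ for a cell of positive dimension, and often
identify a cell with its iterated identities. For parallel $j$-cells $u,v$ of
$X$, we denote by $X(u,v)$ the $\omega$-category whose $i$-cells are the
$(i+j+1)$-cells of $X$ with $j$-source $u$ and $j$-target $v$. We write
$\Dsk j$ for the $j$-disk and $\Sph{j-1}$ for its boundary.

An $(\omega,k+1)$-category is the same thing as a category enriched in
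$(\opCat k,\times)$. We denote by $\eta\colon X\to\pi^kX$ the unit of the
reflection onto $\opCat k$. From now on, $k$ and $m$ are finite.
\end{paragr}

\begin{paragr}\label{par:cosk}
The functor $\trk j$, which discards the cells of dimension $>j$, has a right
adjoint $\cosk j$, which adds one $(j+1)$-cell $u\to v$ for each pair of
parallel $j$-cells. For $k\leq j$, the functor $\cosk j$ takes
$(j,k)$-categories to $(\omega,k)$-categories. Hence $\trk j$ preserves
colimits of $(\omega,k)$-categories, and $\trk j\pi^kX$ is the reflection of
$\trk jX$ in $(j,k)$-categories. In particular, $\eta$ is bijective on cells
of dimension $\leq k$.
\end{paragr}

\subsection{Folk model structure}

\begin{paragr}\label{par:folk}
We use the following notions and facts from \cite[Section 4]{LMW10}. The
\emph{reversible} cells form the largest class of cells of positive dimension
such that, for each $j$-cell $x\colon u\to v$ in the class, there are a cell
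$\bar x\colon v\to u$ and cells $x*_{j-1}\bar x\to1_u$ and
$\bar x*_{j-1}x\to1_v$ in the class. We write $u\sim v$ if there is a
reversible cell $u\to v$. This is an equivalence relation, compatible with
compositions and preserved by morphisms.

A morphism $f\colon X\to Y$ is a \emph{weak equivalence} if it is surjective
on objects up to $\sim$, and so is $X(u,v)\to Y(fu,fv)$ for all parallel
cells $u,v$. Equivalently, $f$ is surjective on objects up to $\sim$ and
$X(a,b)\to Y(fa,fb)$ is a weak equivalence for all objects $a,b$. The
\emph{division lemma} says that, for a reversible $1$-cell $a\to b$, the
whiskering morphisms $X(b,c)\to X(a,c)$ and $X(c,a)\to X(c,b)$ are weak
equivalences.

The \emph{trivial fibrations} are the morphisms with the right lifting
property with respect to all inclusions $\Sph{j-1}\to\Dsk j$. These two
classes determine the folk model structure on $\oCat$. They also determine a
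model structure on each $\opCat k$, for which $\pi^k$ is left Quillen
\cite{AM11,AL20}.
\end{paragr}

\begin{paragr}\label{par:resol}
We call $X$ \emph{contractible} if $X\to\Dsk0$ is a trivial fibration, that
is, if $X$ is non-empty and there is a cell $u\to v$ for all parallel $u,v$.
A \emph{resolution} of $C$, in $\oCat$ or in $\opCat k$, is a trivial
fibration onto $C$ with cofibrant source. One can be built by attaching
generators dimension by dimension. If the category $\trk1C$ is free on a
graph (and $k\geq1$), we may start from $\trk1C$, and the resolution is then
bijective on $0$-cells and $1$-cells.
\end{paragr}

\begin{paragr}\label{par:rev}
We say that $X$ is \emph{$m$-reversible} if its cells of dimension $>m$ are
reversible, and that it is a \emph{quasi-groupoid} if it is $0$-reversible.
For $X$ to be $m$-reversible, it suffices that each $x\colon u\to v$ of
dimension $j>m$ admit some $\bar x\colon v\to u$ and some cells
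$x*_{j-1}\bar x\to1_u$ and $\bar x*_{j-1}x\to1_v$. Hence the source of a
trivial fibration with $m$-reversible target is $m$-reversible. If $X$ is a
quasi-groupoid, so is $\pi^kX$: its cells either come from $X$ or are
invertible.
\end{paragr}

\subsection{Polygraphic homology}

\begin{paragr}\label{par:theta}
The abelian group $\lambda_jX$ is generated by symbols $[x]$, for $x\in X_j$,
subject to $[x*_iy]=[x]+[y]$. Identities have class $0$, and the formula
$\partial[x]=[\tge x]-[\sce x]$ defines a chain complex $\lambda X$. By
\cite[Section 6]{GM26}, the functor $\lambda$ is left Quillen on $\oCat$ and
on each $\opCat k$, and $\lambda\eta\colon\lambda X\to\lambda\pi^kX$ is an
isomorphism.

Let $C$ be an $(\omega,k)$-category, $X\to C$ a resolution in $\oCat$ and
$Y\to C$ a resolution in $\opCat k$. Then $\Hpol(C)=\lambda X$ and
$\Hk k(C)=\lambda Y$, and we denote their homology groups by $\Hpol_j(C)$ and
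$\Hk k_j(C)$. The morphism $\theta^k_C$ is the image under $\lambda$ of any
morphism $X\to Y$ over $C$.
\end{paragr}

\begin{lemma}\label{lem:unit}
With this notation, if $\eta\colon X\to\pi^kX$ is a weak equivalence, then
$\theta^k_C$ is an isomorphism.
\end{lemma}
\begin{proof}
The morphism $X\to Y$ factors through $\pi^kX\to Y$, which is then a weak
equivalence between cofibrant objects of $\opCat k$. Its image under
$\lambda$ is therefore a quasi-isomorphism.
\end{proof}

\section{The strictification theorem}\label{sec:strict}

\subsection{Local description of the reflection}

\begin{lemma}\label{lem:local}
The functor $\pi^k$ preserves finite products. The $\omega$-category
$\pi^{k+1}X$ has the same objects as $X$, and
$(\pi^{k+1}X)(a,b)=\pi^k(X(a,b))$.
\end{lemma}
\begin{proof}
The category $\oCat$ is cartesian closed. The objects of $Y^X$ are the
morphisms $X\to Y$. For $j\geq1$, a $j$-cell $\alpha\colon\phi\to\psi$ with
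$0$-source $F$ and $0$-target $G$ is a family of $j$-cells
$\alpha_a\colon\phi_a\to\psi_a$, indexed by the objects of $X$, which is
natural: $Fx*_0\alpha_b=\alpha_a*_0Gx$ for each cell $x$ of $X(a,b)$.

Suppose that $Y$ is an $(\omega,k)$-category and that $j>k$. We check that
the inverses $\beta_a=\alpha_a^{-1}$ form a cell $\psi\to\phi$. For $j=1$,
compose the naturality equation with inverses on both sides. For $j\geq2$,
naturality holds when $x$ is a $1$-cell of $X$, since whiskering preserves
inverses. For general $x$, as $\sce_1\beta$ is a $1$-cell of $Y^X$,
\begin{align*}
 Fx*_0\beta_b&=(Fx*_0\sce_1\beta_b)*_1(F\tge_1x*_0\beta_b)\\
 &=(\sce_1\beta_a*_0Gx)*_1(\beta_a*_0G\tge_1x)=\beta_a*_0Gx .
\end{align*}
Thus $Y^X$ is an $(\omega,k)$-category. As in \cite{Day72}, it follows that
morphisms $X\times X'\to Y$ correspond to morphisms $X\times\pi^kX'\to Y$,
and then to morphisms $\pi^kX\times\pi^kX'\to Y$. So $\pi^k$ preserves finite
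products. Applying it to hom-objects therefore gives the reflection of
categories enriched in $\oCat$ onto categories enriched in $\opCat k$.
\end{proof}

\begin{paragr}
We call $X$ \emph{reduced} if it has exactly one $0$-cell and one $1$-cell.
For an object $a$ of any $X$, the cells with $1$-source and $1$-target $1_a$
form a reduced sub-$\omega$-category $X^a$. We denote by $\Pi X$ the
reflection of $X$ in groupoids. If $X$ is a quasi-groupoid, then so is $X^a$,
and the arrows of $\Pi X$ are the $1$-cells of $X$ modulo $\sim$. In finite
dimension, the next lemma is contained in \cite[Section 2]{Sim98}.
\end{paragr}

\begin{lemma}\label{lem:whitehead}
A morphism $f\colon X\to Y$ of quasi-groupoids is a weak equivalence if and
only if $\Pi f$ is an equivalence and $X^a\to Y^{fa}$ is a weak equivalence
for each object $a$.
\end{lemma}
\begin{proof}
The conditions are clearly necessary. For the converse, observe that a
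morphism $g\colon Z\to Z'$ of quasi-groupoids is a weak equivalence if it is
bijective on connected components and a weak equivalence on each $Z(a,a)$.
Indeed, either $Z(a,b)$ and $Z'(ga,gb)$ are both empty, or there is a
$1$-cell $a\to b$ and the division lemma applies.

The morphism $X(a,a)\to Y(fa,fa)$ is bijective on components. For each
$1$-cell $r\colon a\to a$, whiskering is a weak equivalence
$X(1_a,1_a)\to X(r,r)$, and likewise in $Y$. So the observation applies to
$X(a,a)\to Y(fa,fa)$, and then to $f$.
\end{proof}

\subsection{The reduced case}

\begin{paragr}\label{par:EH}
Let $X$ be reduced. By the Eckmann--Hilton argument, $*_0$ and $*_1$ coincide
and make each $X_j$ a commutative monoid, written additively. Sources,
targets and identities are homomorphisms. If $z=\tge_ix=\sce_iy$, the
exchange rule gives
\begin{equation}\label{eq:EH}
  x+y=(x+z)*_i(z+y)=(x+z)*_i(y+z)=(x*_iy)+z .
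\end{equation}
If $X$ is moreover an $\omega$-groupoid, then $x+x^{-1}=\sce x+\tge x$, so
that each $X_j$ is a group, by induction on $j$.

In general, let $\widehat X_j$ be the group completion of $X_j$. With the
induced sources, targets and identities, and with $x*_iy=x+y-\tge_ix$, these
groups form a reduced $\omega$-groupoid $\widehat X$, in which
$x^{-1}=\sce x+\tge x-x$. By \eqref{eq:EH}, the map $X\to\widehat X$ is a
morphism. A morphism from $X$ to an $\omega$-groupoid $Y$ lands in some
$Y^a$, whose monoids of cells are groups. By \eqref{eq:EH} again, it extends
uniquely to $\widehat X$. Hence $\widehat X=\pi^0X$.
\end{paragr}

\begin{lemma}\label{lem:transl}
Let $X$ be a reduced quasi-groupoid, $j\geq1$, and $u,v,w$ be $j$-cells with
$u,v$ parallel. The translation $X(u,v)\to X(u+w,v+w)$, $x\mapsto x+w$, is a
weak equivalence.
\end{lemma}
\begin{proof}
For $j=1$ it is the identity. For $j\geq2$ we have
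\[
  x+w=(x+\sce w)*_{j-1}(\tge u+w).
\]
Translation by $\sce w$ is a weak equivalence on $X(\sce u,\tge u)$ by
induction, hence on its hom-object $X(u,v)$. Whiskering by the reversible
$j$-cell $\tge u+w$ is a weak equivalence, by the division lemma applied in
the iterated hom-object of $X$ in which this cell is a $1$-cell.
\end{proof}

\begin{proposition}\label{prop:reduced}
If $X$ is a reduced quasi-groupoid, then $\eta\colon X\to\pi^kX$ is a weak
equivalence for all $k\geq0$.
\end{proposition}
\begin{proof}
Suppose first that $k=0$. Let $u,v$ be parallel $j$-cells of $X$, and
$y\colon\eta u\to\eta v$ be a cell of $\widehat X$. We look for
$x\colon u\to v$ with $\eta x\sim y$, and may assume $j\geq1$.

Write $y=\eta a-\eta b$ with $a,b\in X_{j+1}$. Choose a reverse $\bar b$ of
$b$, and put $c=a+\bar b$ and $w=\sce b+\tge b$. Since
$\eta\bar b\sim(\eta b)^{-1}=\eta w-\eta b$, we have $y\sim\eta c-\eta w$.
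Comparing sources and targets gives $\eta(\sce c)=\eta(u+w)$ and
$\eta(\tge c)=\eta(v+w)$. So there is $w'\in X_j$ such that
\[
  c+w'\colon u+w+w'\to v+w+w'
\]
in $X$. By Lemma~\ref{lem:transl}, there is $x\colon u\to v$ with
$x+w+w'\sim c+w'$. Then $\eta x\sim\eta c-\eta w\sim y$.

For $k\geq1$, the $\omega$-category $\pi^kX$ is a reduced quasi-groupoid and
$\pi^0\pi^kX=\pi^0X$. We conclude by two-out-of-three.
\end{proof}

\subsection{The general case}

\begin{paragr}
Let $\Gamma$ be a group, $\BG$ the associated groupoid with one object, and
$\EG$ the contractible groupoid with set of objects $\Gamma$, so that
$\EG/\Gamma=\BG$. For an $\omega$-category $X$ over $\BG$, put
$\widetilde X=X\times_{\BG}\EG$. A cell of $X$ has a unique lift to
$\widetilde X$ once a lift of its $0$-source is chosen. The functor
$X\mapsto\widetilde X$ is an equivalence from $\oCat/\BG$ to the category of
$\omega$-categories with an action of $\Gamma$ and an equivariant morphism to
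$\EG$. Its inverse takes orbits of cells.
\end{paragr}

\begin{lemma}\label{lem:cover}
Let $X$ be an $\omega$-category over $\BG$. The canonical morphism
$\pi^k\widetilde X\to\widetilde{\pi^kX}$ is an isomorphism. If $X$ is
cofibrant, so is $\widetilde X$.
\end{lemma}
\begin{proof}
Morphisms $\widetilde X\to Y$ correspond to equivariant morphisms
$\widetilde X\to\prod_\Gamma Y$. Hence the functor $\oCat/\BG\to\oCat$,
$X\mapsto\widetilde X$, has the right adjoint
\[
  JY=\Bigl(\EG\times\prod_\Gamma Y\Bigr)\Big/\Gamma .
\]
Both functors preserve $(\omega,k)$-categories. So $\widetilde X$ and
$\widetilde{\pi^kX}$ have the same morphisms to $(\omega,k)$-categories,
which is the first assertion.

If $Y\to Y'$ is a trivial fibration, so is
$\widetilde{JY}\to\widetilde{JY'}$. This morphism is the pullback of
$JY\to JY'$ along $\widetilde{JY'}\to JY'$, through which every morphism
$\Dsk j\to JY'$ factors. Hence $J$ preserves trivial fibrations, and its left
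adjoint preserves cofibrant objects.
\end{proof}

\begin{theorem}\label{thm:strict}
Let $X$ be an $m$-reversible $\omega$-category. The morphism
$\eta\colon X\to\pi^kX$ is a weak equivalence in each of the following cases:
\begin{enumerate}
\item $k\geq m+2$;
\item $m=0$ and $X$ is cofibrant.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Lemma~\ref{lem:local} and induction on $m$, we may assume $m=0$ and
$k\geq2$. Applying Lemma~\ref{lem:local} twice gives
$(\pi^kX)^a=\pi^k(X^a)$ for each object $a$. As $\Pi\eta$ is an isomorphism,
the result follows from Proposition~\ref{prop:reduced} and
Lemma~\ref{lem:whitehead}.

(2) The connected components of $X$ are retracts of $X$, hence cofibrant, and
$\pi^k$ preserves disjoint unions. So we may assume that $X$ is connected.
Choose an object $a$, and let $\Gamma$ be its automorphism group in $\Pi X$.

If $\Gamma$ is trivial, then $X^a\to X$ is a weak equivalence by
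Lemma~\ref{lem:whitehead}. By \ref{par:resol} and \ref{par:rev}, $X^a$ has a
resolution $X'$ which is a reduced quasi-groupoid. As $X'\to X$ is a weak
equivalence between cofibrant objects, $\pi^kX'\to\pi^kX$ is a weak
equivalence. So is $X'\to\pi^kX'$ by Proposition~\ref{prop:reduced}, and
therefore so is $X\to\pi^kX$.

In general, choose an equivalence $\Pi X\to\BG$. Then $\widetilde X$ is a
cofibrant quasi-groupoid, and $\Pi\widetilde X=\Pi X\times_{\BG}\EG$ is
contractible. By the previous case and Lemma~\ref{lem:cover},
$\widetilde X\to\widetilde{\pi^kX}$ is a weak equivalence. The projection
$\widetilde X\to X$ is surjective on objects and restricts to an isomorphism
on the reduced part at each object, and likewise for $\pi^kX$. We conclude by
Lemma~\ref{lem:whitehead}.
\end{proof}

\begin{corollary}\label{cor:gpd}
The functor $\Ho(\opCat0)\to\Ho(\oCat)$ is fully faithful, and every
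quasi-groupoid is weakly equivalent to a strict $\omega$-groupoid.
\end{corollary}
\begin{proof}
If $X\to C$ is a resolution of a quasi-groupoid, both arrows in
$C\leftarrow X\to\pi^0X$ are weak equivalences. When $C$ is a strict
$\omega$-groupoid, it follows that the derived counit $\pi^0X\to C$ is one
too.
\end{proof}

\subsection{Low dimensions}

\begin{lemma}\label{lem:charts}
Let $X$ be a quasi-groupoid and $G=\pi^0X$. Each $1$-cell of $G$ is
equivalent to $\eta f$ for some $1$-cell $f$ of $X$. Each $2$-cell
$\eta f\to\eta f'$ of $G$ is equivalent to $\eta\alpha$ for some
$\alpha\colon f\to f'$.
\end{lemma}
\begin{proof}
Consider the pairs $(f,\phi)$, where $f$ is a $1$-cell of $X$ and
$\phi\colon\eta f\to h$ is a $2$-cell of $G$. Identify $(f,\phi)$ with
$(f',\phi')$ if $\phi\sim\eta\alpha*_1\phi'$ for some $\alpha\colon f\to f'$.
As $2$-cells of $X$ are reversible, this is an equivalence relation. Under
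$*_0$, the classes $[f,\phi]$ are the arrows of a category $\mathcal K$ with
the same objects as $X$, and $[f,\phi]\mapsto h$ is a functor
$\mathcal K\to\trk1G$.

The category $\mathcal K$ is a groupoid. Indeed, given $[f,\phi]$, choose
$\alpha\colon f*_0\bar f\to1$. Cells of an $\omega$-groupoid are invertible
for $*_0$, so there is $\psi\colon\eta\bar f\to h^{-1}$ with
$\phi*_0\psi=\eta\alpha$. Then $[\bar f,\psi]$ is a right inverse of
$[f,\phi]$. By \ref{par:cosk}, the functor $f\mapsto[f,1]$ therefore extends
to a section $\sigma\colon\trk1G\to\mathcal K$. This proves the first
assertion.

The $2$-cells $\beta\colon h\to h'$ of $G$ act on classes by
$[f,\phi]\beta=[f,\phi*_1\beta]$. Those which satisfy
$\sigma(h)\beta=\sigma(h')$ include the identities and the cells
$\eta\alpha$, and are closed under compositions and inverses. With all
$0$-cells and $1$-cells, and all higher cells between them, they form a
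sub-$\omega$-groupoid of $G$ containing the image of $X$. By the universal
property of $G$, it is the whole of $G$. For $\beta\colon\eta f\to\eta f'$ we
get $[f,\beta]=[f',1]$, which is the second assertion.
\end{proof}

\begin{proposition}\label{prop:low}
Let $X\to C$ be a trivial fibration onto an $(\omega,k)$-category. The
induced morphism $q\colon\pi^kX\to C$ has the right lifting property with
respect to $\Sph{j-1}\to\Dsk j$ for $j\leq k+3$.
\end{proposition}
\begin{proof}
The case $j=0$ is clear. By Lemma~\ref{lem:local} and induction, we may
assume $k=0$, so that $X$ is a quasi-groupoid. Let $u,v$ be parallel
$(j-1)$-cells of $\pi^0X$, with $1\leq j\leq3$, and $y\colon qu\to qv$ be a
cell to be lifted. All cells of $\pi^0X$ and $C$ are invertible. Hence we
obtain an equivalent lifting problem by replacing $u$ and $v$ by equivalent
cells and composing $y$ accordingly, or, for $j=3$, by whiskering $u$, $v$
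and $y$ with $2$-cells. By Lemma~\ref{lem:charts}, we may thus assume that
$u$ and $v$ are the images of parallel cells of $X$. Then $y$ lifts to $X$.
\end{proof}

\section{An obstruction in degree four}\label{sec:obstruction}

\subsection{Vanishing in the presence of inverses}

\begin{proposition}\label{prop:vanish}
If $W$ is a contractible $(\omega,1)$-category with one object, then
$H_j(\lambda W)=0$ for $j\geq4$.
\end{proposition}
\begin{proof}
Let $W'$ be the reduced part of $W$. It is a contractible $\omega$-groupoid.
Let $j\geq3$ and $x$ be a $j$-cell of $W$. Choose $2$-cells
$\alpha\colon1\to\sce_1x$ and $\beta\colon1\to\tge_1x$, and put
\[
  p(x)=[\alpha*_1x*_1\beta^{-1}]\in\lambda_jW' .
\]
A different choice composes this cell with $2$-cells of $W'$, whose classes
in $\lambda_jW'$ are zero. So $p(x)$ is well defined. We have
$p(x*_iy)=p(x)+p(y)$: for $i\geq1$, use the same $2$-cell at each common
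boundary, and for $i=0$, use the $*_0$-composites of the $2$-cells chosen for
$x$ and $y$. Thus $p$ induces an inverse of $\lambda_jW'\to\lambda_jW$. Hence
$H_j(\lambda W)=H_j(\lambda W')$ for $j\geq4$.

By \ref{par:EH}, $\lambda_jW'$ is the quotient group $W'_j/W'_{j-1}$.
Replacing $x$ by $x-\sce x$, we may represent any class by a cell
$x\colon0\to z$, and then $\sce z=0$. If $[x]$ is a cycle, then $z$ is an
identity, whence $z=0$. By contractibility there is a cell $0\to x$, so $[x]$
is a boundary.
\end{proof}

\subsection{Signed diagrams}

From now on, $\Gamma=\Z/2$, and $A$ is the multiplicative group
$\mathbb C^\times$. Composition in a monoidal category is written by
juxtaposition, in diagrammatic order.

\begin{paragr}
Let $\mathcal F$ be the strict monoidal category with monoid of objects $\N$
freely generated by five arrows
\[
 \tau\colon1\to1,\quad \mathsf c\colon0\to2,\quad \mathsf c'\colon2\to0,
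 \quad \mathsf d\colon0\to1,\quad \mathsf d'\colon1\to0 .
\]
Adjoin scalars to it: take as arrows the formal products $\zeta f$, with
$\zeta\in A$ and $f$ in $\mathcal F$, scalars being multiplied under
composition and tensor product. Let $\mathcal G$ be the quotient of this
monoidal category by the relations
\begin{equation}\label{eq:rel}
 \tau\tau=1,\qquad
 \mathsf c(\tau\otimes1)=-\mathsf c(1\otimes\tau),\qquad
 (\tau\otimes1)\mathsf c'=-(1\otimes\tau)\mathsf c' .
\end{equation}
Thanks to $\mathsf d$ and $\mathsf d'$, all hom-sets of $\mathcal G$ are
non-empty.
\end{paragr}

\begin{lemma}\label{lem:free}
The group $A$ acts freely on each hom-set of $\mathcal G$.
\end{lemma}
\begin{proof}
Consider the string diagram of an arrow $f$ of $\mathcal F$, with wires
directed from source to target, and regard the occurrences of $\tau$ as marks
on the wires. Forgetting the marks and the planar embedding leaves a directed
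graph, the \emph{shape} of $f$. Its vertices are the boundary points,
labelled by their positions, and the occurrences of
$\mathsf c,\mathsf c',\mathsf d,\mathsf d'$, labelled by their names. The two
half-edges at a vertex $\mathsf c$ or $\mathsf c'$ are labelled left and
right. Up to isomorphism, the shape and the number of marks on each edge are
invariant under the axioms of strict monoidal categories, so they depend only
on $f$.

Each component of a shape is a path or a cycle, and can be travelled in two
directions. No automorphism of the component exchanges them. Indeed, it would
be a reflection, and so would either reverse a directed edge, or fix a
bivalent vertex and exchange its left and right half-edges. We may therefore
choose a direction of travel on every possible component, compatibly with all
isomorphisms.

Call an edge \emph{negative} if it points against the direction of travel,
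and let $\sgn(f)$ be $-1$ raised to the number of marks on negative edges. At
a vertex $\mathsf c$ both edges are outgoing, and at a vertex $\mathsf c'$
both are incoming, so exactly one of the two is negative. Now apply one of
the relations \eqref{eq:rel} in any context. The shape is unchanged. The
first relation preserves $\sgn$, and the other two reverse it. Hence
$\zeta f\mapsto\sgn(f)\zeta$ is a well-defined $A$-equivariant map from the
arrows of $\mathcal G$ to $A$.
\end{proof}

\begin{paragr}\label{par:H}
Put $\tau_l=\tau^{\otimes l}$. Let $\mathcal H$ be the category with set of
objects $\Gamma\times\N$ whose arrows $(\varepsilon,l)\to(\varepsilon',l')$
are the arrows $l\to l'$ of $\mathcal G$. Define a tensor product $\boxtimes$
by addition on objects and, for
$f\colon(\delta,l)\to(\delta',l')$ and
$g\colon(\varepsilon,i)\to(\varepsilon',i')$, by
\[
  f\boxtimes g=(\tau_l^{\varepsilon}\,f\,\tau_{l'}^{\varepsilon'})\otimes g .
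\]
It is functorial because $\tau_l^2=1$, and associative because moreover
$\tau_{l+i}=\tau_l\otimes\tau_i$. Thus $\mathcal H$ is a strict monoidal
category with unit $(0,0)$. We put $\bu=(1,0)$.

Let $\mathcal N$ be the monoidal subcategory of $\mathcal H$ whose objects
are the $(0,l)$, and whose arrows are the $f\colon(0,l)\to(0,l')$ such that
$l'-l$ is even and $\tau_lf\tau_{l'}=(-1)^{(l'-l)/2}f$. The last condition
can be written
\begin{equation}\label{eq:anti}
  f\boxtimes1_{\bu}=(-1)^{(l'-l)/2}\;1_{\bu}\boxtimes f .
\end{equation}
By \eqref{eq:rel}, $\mathcal N$ contains $\mathsf c$ and $\mathsf c'$, so it
has an arrow $(0,l)\to(0,l')$ whenever $l'-l$ is even. Regard $\mathcal N$ as
a $2$-category with one object, and put $N=\cosk2\mathcal N$. The parity of
$l$ defines a trivial fibration $N\to\BG$.
\end{paragr}

\subsection{The cocycle}

\begin{paragr}\label{par:V}
We define a $3$-category $U$ with one object. Its $1$-cells are the objects
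of $\mathcal H$, and its $2$-cells are the $A$-orbits $\{f\}$ of arrows of
$\mathcal H$. Its $3$-cells $\{f,g\}\colon\{f\}\to\{g\}$ are the orbits of
ordered pairs of parallel arrows under the diagonal action of $A$. The
compositions $*_0$ and $*_1$ are induced componentwise by $\boxtimes$ and by
composition in $\mathcal H$, and
\[
  \{f,g\}*_2\{g,h\}=\{f,h\}.
\]
This is well defined by Lemma~\ref{lem:free}, and the axioms follow from
those of $\mathcal H$ by choosing representatives. The formula
$\zeta\{f,g\}=\{f,\zeta g\}$ defines a simply transitive action of $A$ on the
$3$-cells with given source and target, and
\begin{equation}\label{eq:bilin}
  (\zeta x)*_i(\zeta'y)=\zeta\zeta'(x*_iy)\qquad(i=0,1,2).
\end{equation}

Let $V=\cosk3U$. It is a contractible $4$-category. For a $4$-cell
$y\colon x\to x'$ of $V$, define $\kappa(y)\in A$ by $x'=\kappa(y)x$. By
\eqref{eq:bilin}, $\kappa$ turns all compositions into products, so it is a
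homomorphism
\[
  \kappa\colon\lambda_4V\to A .
\]

Taking orbits gives a morphism $N\to V$, written $x\mapsto\{x\}$. The sign in
\eqref{eq:anti} is the same for parallel arrows, so
$\bu*_0\{x\}=\{x\}*_0\bu$ for all cells $x$ of $N$. Since $\bu*_0\bu=1$, we
obtain a morphism
\[
  \Phi\colon\BG\times N\to V,\qquad
  \Phi(\varepsilon,x)=\bu^{\varepsilon}*_0\{x\}.
\]
\end{paragr}

\begin{paragr}\label{par:twisted}
Let $R$ be the $2$-category freely generated by one object, one $1$-cell $r$
and one $2$-cell $\rho\colon r*_0r\to1$. A morphism from $R$ to $\BG$ or to
$N$ is \emph{odd} if the image of $r$ in $\BG$ is non-trivial. We say that a
morphism $\Psi\colon W\to V$ is \emph{twisted} if there are a morphism
$\iota\colon R\times R\to W$ and odd morphisms $\phi_1\colon R\to\BG$ and
$\phi_2\colon R\to N$ such that
\[
  \Psi\circ\iota=\Phi\circ(\phi_1\times\phi_2).
\]
\end{paragr}

\begin{proposition}\label{prop:obstruction}
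Let $W$ be a contractible $\omega$-category with one object and
$\Psi\colon W\to V$ a twisted morphism. There is a cycle $\xi\in\lambda_4W$
such that $\kappa(\Psi\xi)\neq1$.
\end{proposition}
\begin{proof}
Suppose not. As $A$ is divisible, there is a homomorphism
$h\colon\lambda_3W\to A$ with $\kappa\Psi=h\partial$. For a $3$-cell $x$ of
$W$, put $\Psi'(x)=h([x])^{-1}\Psi(x)$. By \eqref{eq:bilin}, $\Psi'$
preserves compositions and identities. For a $4$-cell $y\colon x\to x'$ we
have
\[
  \Psi(x')=\kappa(\Psi y)\Psi(x)=h([x'])h([x])^{-1}\Psi(x),
\]
that is, $\Psi'(x')=\Psi'(x)$. Since $W$ is contractible, any two parallel
$2$-cells $\alpha,\beta$ of $W$ therefore determine a $3$-cell
$\langle\alpha,\beta\rangle=\Psi'(x)$ of $V$, independent of the choice of
$x\colon\alpha\to\beta$.

Define a strict monoidal category $\mathcal E$ as follows. Its objects are
the $1$-cells of $W$. Its arrows are the pairs $(\alpha,f)$, where $\alpha$
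is a $2$-cell of $W$ and $f$ is an arrow of $\mathcal H$ with
$\Psi\alpha=\{f\}$, modulo the relation which identifies parallel pairs
$(\alpha,f)$ and $(\beta,g)$ when $\langle\alpha,\beta\rangle=\{f,g\}$.
Because $\Psi'$ preserves compositions and identities, this is an equivalence
relation compatible with the componentwise composition and tensor product.
The group $A$ acts on the second component, and both operations are
equivariant in each variable. Given parallel pairs $(\alpha,f)$ and
$(\beta,g)$, there is exactly one $\zeta$ with
$\langle\alpha,\beta\rangle=\{f,\zeta g\}$. Hence \emph{each hom-set of
$\mathcal E$ is an $A$-torsor}.

The objects $u=\iota(r,1)$ and $v=\iota(1,r)$ of $\mathcal E$ commute.
Consider the arrows
\[
  p=(\iota(\rho,1),1)\colon u\otimes u\to1,\qquad
  q=(\iota(1,\rho),\phi_2\rho)\colon v\otimes v\to1 .
\]
We claim that
\begin{equation}\label{eq:signs}
  p\otimes1_v=1_v\otimes p,\qquad q\otimes1_u=-\,1_u\otimes q .
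\end{equation}
In each equation the first components agree, since the two factors of
$R\times R$ commute. In the first equation the second components are
identities. In the second they are related by \eqref{eq:anti}, as
$\phi_2\rho$ is an arrow $(0,2l)\to(0,0)$ with $l$ odd.

Choose arrows $x\colon u\to1$ and $y\colon v\to1$ in $\mathcal E$, and let
$\zeta\in A$ be defined by $x\otimes y=\zeta\,(y\otimes x)$. Since $p$ and
$q$ are scalar multiples of $x\otimes x$ and $y\otimes y$,
\[
  p\otimes y=\zeta^2\,(y\otimes p),\qquad x\otimes q=\zeta^2\,(q\otimes x).
\]
On the other hand, composing the equations \eqref{eq:signs} with $y$ and $x$
respectively gives $p\otimes y=y\otimes p$ and $q\otimes x=-\,x\otimes q$. So
$\zeta^2=1$ and $\zeta^2=-1$, a contradiction.
\end{proof}

\section{Two finite \texorpdfstring{$2$}{2}-categories}\label{sec:examples}

\subsection{A criterion}

\begin{paragr}
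Let $z$ be an $m$-cell of an $\omega$-category $X$, with $m\geq1$. We denote
by $X\langle z\rangle$ the full sub-$\omega$-category of $X(\sce z,\tge z)$
on the object $z$. Its $j$-cells are $(j+m)$-cells of $X$, whence a natural
map $H_4(\lambda X\langle z\rangle)\to H_{m+4}(\lambda X)$. We keep the
letter $z$ for the images of $z$ under morphisms.
\end{paragr}

\begin{lemma}\label{lem:criterion}
Let $C$ be an $(\omega,m)$-category, $D\to C$ a trivial fibration, $X\to D$ a
resolution in $\oCat$ and $z$ an $m$-cell of $X$. Suppose that:
\begin{enumerate}
\item $C\langle z\rangle=\Dsk0$ and $D\langle z\rangle=V$;
\item $D$ is an $(m+4)$-category, and $\kappa$ extends to a homomorphism
$\lambda_{m+4}D\to A$;
\item the morphism $X\langle z\rangle\to V$ is twisted.
\end{enumerate}
Then, for $k=m$ and $k=m+1$, the map $H_{m+4}(\theta^k_C)$ is not injective.
\end{lemma}
\begin{proof}
The composite $X\to C$ is a resolution. It induces a trivial fibration
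$X\langle z\rangle\to C\langle z\rangle$, so $X\langle z\rangle$ is
contractible. Let $\xi\in\lambda_4X\langle z\rangle$ be the cycle given by
Proposition~\ref{prop:obstruction}. By (2), its image in $\lambda_{m+4}D$ is
non-zero, and $\lambda_{m+5}D=0$. Hence $\xi$ has a non-zero image in
$H_{m+4}(\lambda X)$.

Let $Y\to C$ be a resolution in $\opCat k$ and $X\to Y$ a morphism over $C$.
The image of $\xi$ in $H_{m+4}(\lambda Y)$ comes from
$H_4(\lambda Y\langle z\rangle)$. As $k\leq m+1$, $Y\langle z\rangle$ is a
contractible $(\omega,1)$-category with one object, so this group is zero by
Proposition~\ref{prop:vanish}.
\end{proof}

\subsection{A \texorpdfstring{$(2,1)$}{(2,1)}-category with three objects}

\begin{paragr}
Let $C_1$ be the $(2,1)$-category with objects $0,1,2$ and
\[
  C_1(0,1)=C_1(1,2)=\BG,\qquad C_1(0,2)=C_1(i,i)=\Dsk0,
\]
the other hom-objects being empty.
\end{paragr}

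\begin{proposition}\label{prop:C1}
We have $\Hpol_5(C_1)\neq0$, whereas $\Hk k_j(C_1)=0$ for $k=1,2$ and all
$j\geq5$.
\end{proposition}
\begin{proof}
Let $D$ be the $5$-category defined like $C_1$, but with $D(0,1)=\BG$,
$D(1,2)=N$, $D(0,2)=V$ and composition $\Phi$. The evident morphism
$D\to C_1$ is a trivial fibration. The $5$-cells of $D$ outside $V$ are
identities, and a cell of $V$ is $*_0$-composable in $D$ only with identities
of objects. So $\kappa$ extends to $\lambda_5D$, with value $1$ outside $V$.

Let $X\to D$ be a resolution which is bijective on $0$-cells and $1$-cells,
and $z$ the $1$-cell $0\to2$. Choose odd morphisms $R\to\BG$ and $R\to N$;
the second may send $\rho$ to $\mathsf c'$. As $R$ is cofibrant, they lift
along the trivial fibrations $X(0,1)\to\BG$ and $X(1,2)\to N$. The composite
\[
  R\times R\to X(0,1)\times X(1,2)\to X(0,2)=X\langle z\rangle
\]
shows that $X\langle z\rangle\to V$ is twisted. By Lemma~\ref{lem:criterion},
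$\Hpol_5(C_1)\neq0$.

Now let $k\in\{1,2\}$, and let $Y\to C_1$ be a resolution in $\opCat k$ which
is bijective on $0$-cells and $1$-cells. For a cell $x$ of $Y(i,i')$, let
$w(x)$ be its whiskering by the $1$-cells $0\to i$ and $i'\to2$. The map $w$
preserves $*_l$ for $l\geq1$, and $w(x*_0y)=w(x)*_1w(y)$ by the exchange
rule. For $j\geq2$, it thus induces an inverse of the map
$\lambda_{j-1}Y(0,2)\to\lambda_jY$. We conclude by applying
Proposition~\ref{prop:vanish} to $Y(0,2)$.
\end{proof}

\subsection{A \texorpdfstring{$2$}{2}-category with four objects}

By Theorem~\ref{thm:strict}, $C_1$ is not a counterexample for $k=3$. To
obtain one among $2$-categories, we must place the two copies of $R$ one
dimension higher. They will appear in tensor products of contractible
modules.

\begin{paragr}\label{par:C2}
Let $P$ and $Q$ be $\omega$-categories with actions of $\Gamma$, and
$F\colon P\times Q\to T$ a morphism invariant under $\Gamma\times\Gamma$. We
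define an $\omega$-category $D=D_F$. Its underlying category is free on the
graph with vertices $0,1,2,3$ and edges
\[
 a\colon0\to1,\quad b\colon1\to2,\quad c\colon2\to3,\quad
 d\colon0\to2,\quad e\colon1\to3,\quad f,g\colon0\to3 .
\]
We write $1$ for $\Dsk0$ and regard $\Gamma$ as a discrete $\omega$-category.
Hom-objects which are not listed are empty. Put $D(i,i)=D(1,2)=1$ and
$D(0,1)=D(2,3)=\BG$. Define $D(0,2)$ and $D(1,3)$ by
\begin{gather*}
 D(ab,ab)=\Gamma,\qquad D(ab,d)=P,\qquad D(d,d)=1,\\
 D(e,e)=1,\qquad D(e,bc)=Q,\qquad D(bc,bc)=\Gamma,
\end{gather*}
with compositions given by the group law and the actions. The hom-objects of
$D(0,3)$, from a row to a column, are
\[
\begin{array}{c|ccccc}
     & f        & ae            & abc                & dc            & g\\ \hline
 f   & 1\times1 & 1\times1      & 1\times Q          & T             & T\\
 ae  &          & \Gamma\times1 & \Gamma\times Q     & P\times Q     & T\\
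 abc &          &               & \Gamma\times\Gamma & P\times\Gamma & P\times1\\
 dc  &          &               &                    & 1\times\Gamma & 1\times1\\
 g   &          &               &                    &               & 1\times1
\end{array}
\]
A $*_1$-composite which does not land in $T$ is computed coordinatewise, by
the group law and the actions. A composable string landing in $T$ is of one
of two kinds. Either it contains a cell of $T$, which is then its composite.
Or it has exactly one coordinate $p$ in $P$ and one coordinate $q$ in $Q$,
and its composite is $F(p,q)$. The invariance of $F$ makes this composition
associative.

It remains to define $*_0$. Whiskering by $b$ identifies $D(0,1)$ and
$D(2,3)$ with the full sub-$\omega$-categories of $D(0,2)$ on $ab$ and of
$D(1,3)$ on $bc$. The central $3\times3$ block of the table is the full
sub-$\omega$-category of $D(0,2)\times D(1,3)$ on $(ab,e)$, $(ab,bc)$ and
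$(d,bc)$. It thus contains $D(0,1)\times D(1,3)$ and $D(0,2)\times D(2,3)$,
and these inclusions are the remaining compositions. They agree on
$D(0,1)\times D(2,3)$, which is associativity.

We let $C_2$ be the $\omega$-category $D_F$ for $P=Q=T=1$. It is a finite
$2$-category.
\end{paragr}

\begin{paragr}
Let $M$ be a monoid in $\oCat$, $S$ a right $M$-module and $S'$ a left
$M$-module. We denote by $S\times_MS'$ the coequalizer of the two morphisms
$S\times M\times S'\to S\times S'$ given by the actions.
\end{paragr}

\begin{lemma}\label{lem:tensor}
Suppose that $S$ and $S'$ are contractible, and let $\mu$ be an object of $M$
with a $1$-cell $\nu\colon\mu\mu\to1$. There are $1$-cells
$\phi\colon x\to x\mu$ of $S$ and $\psi\colon\mu y\to y$ of $S'$, and a
morphism $R\to S\times_MS'$ which sends $r$ to $(\phi,y)*_0(x,\psi)$.
\end{lemma}
\begin{proof}
Choose any $x,y,\phi,\psi$, and let $\ell=(\phi,y)*_0(x,\psi)$. In
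$S\times_MS'$ we have
\[
 (x,\psi)*_0(\phi,y)=(\phi,\mu y)*_0(x\mu,\psi)=(\phi\mu,y)*_0(x,\mu\psi),
\]
so that $\ell*_0\ell=(\phi*_0\phi\mu,\,y)*_0(x,\,\mu\psi*_0\psi)$. A $2$-cell
$\mu\psi*_0\psi\to\nu y$ of $S'$ gives a $2$-cell from $\ell*_0\ell$ to
$(\phi*_0\phi\mu*_0x\nu,\,y)$. Composing it with a $2$-cell
$\phi*_0\phi\mu*_0x\nu\to1_x$ of $S$ gives a $2$-cell $\ell*_0\ell\to1$, which
we take as the image of $\rho$.
\end{proof}

\begin{proposition}\label{prop:C2}
For $k=2$ and $k=3$, the map $H_6(\theta^k_{C_2})$ is not injective.
\end{proposition}
\begin{proof}
Let $D=D_F$, where $P=\EG$, $Q=\widetilde N$, $T=V$, and $F$ is the composite
\[
  \EG\times\widetilde N\to\BG\times N\xrightarrow{\ \Phi\ }V .
\]
Since $P$, $Q$ and $T$ are contractible, $D\to C_2$ is a trivial fibration.
The $\omega$-category $D$ is a $6$-category whose $6$-cells outside the three
copies of $V$ are identities, and composing a cell of $V$ along $*_0$ or
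$*_1$ in $D$ returns the same cell of $V$. So we obtain a homomorphism
$\lambda_6D\to A$ by taking $\kappa$ on each copy of $V$ and $1$ elsewhere.

Let $X\to D$ be a resolution which is bijective on $0$-cells and $1$-cells.
The monoids $M_1=X(a,a)$ and $M_2=X(c,c)$ act by whiskering and
$*_1$-composition, and we may form
\[
  K_1=X(f,ae)\times_{M_1}X(ab,d),\qquad K_2=X(e,bc)\times_{M_2}X(dc,g).
\]
Consider the morphism from the product of the four factors to $X(f,g)$ given
by
\[
  (w,p,q,w')\longmapsto w*_1(a*_0q)*_1(p*_0c)*_1w' .
\]
For cells $\mu_1$ of $M_1$ and $\mu_2$ of $M_2$, the exchange rule gives
\begin{align*}
  (\mu_1*_0e)*_1(a*_0q)&=(a*_0q)*_1(\mu_1*_0bc),\\
  (ab*_0\mu_2)*_1(p*_0c)&=(p*_0c)*_1(d*_0\mu_2).
\end{align*}
So this morphism coequalizes both pairs of actions. As $\oCat$ is cartesian
closed, it induces a morphism $K_1\times K_2\to X(f,g)$.

The morphisms $X(ab,d)\to\EG\to\BG$ and $X(e,bc)\to\widetilde N\to N$ are
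invariant under $M_1$ and $M_2$ respectively, so they induce $K_1\to\BG$ and
$K_2\to N$. By the definition of composition in $D$, the composite
$K_1\times K_2\to X(f,g)\to V$ equals the composite
$K_1\times K_2\to\BG\times N\to V$.

The four modules are contractible, and each $M_i\to\Gamma$ is a trivial
fibration. Hence Lemma~\ref{lem:tensor} applies to an object $\mu$ of $M_i$
lying over the generator of $\Gamma$, and gives morphisms $R\to K_i$. The
composite $R\to K_1\to\BG$ is odd: it sends $r$ to the image of $\psi$, which
lies over a $1$-cell of $\EG$ between distinct objects. Likewise
$R\to K_2\to N$ is odd, as $\phi$ lies over a $1$-cell of $\widetilde N$
between distinct objects. The morphism
$R\times R\to K_1\times K_2\to X(f,g)$ lands in $X\langle z\rangle$ for some
$2$-cell $z\colon f\to g$, and shows that $X\langle z\rangle\to V$ is
twisted. We conclude by Lemma~\ref{lem:criterion}, with $m=2$.
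\end{proof}

\section{Comparison theorem}\label{sec:comparison}

\subsection{Suspension}

\begin{paragr}\label{par:susp}
Let $\Sigma C$ be the $\omega$-category with objects $0$ and $1$ such that
$\Sigma C(0,1)=C$, $\Sigma C(i,i)=\Dsk0$ and $\Sigma C(1,0)=\emptyset$. The
functor $\Sigma$ takes $(n,m)$-categories to $(n+1,m+1)$-categories and
preserves trivial fibrations. It preserves cofibrant objects of $\oCat$, and
takes those of $\opCat k$ to those of $\opCat{k+1}$: to lift a morphism out
of $\Sigma X$ along a trivial fibration, lift the two objects and then the
hom-object. Finally $\lambda_{j+1}\Sigma X=\lambda_jX$. Hence, for an
$(\omega,k)$-category $C$ and $j\geq1$, the map
$H_{j+1}(\theta^{k+1}_{\Sigma C})$ is identified with $H_j(\theta^k_C)$.
\end{paragr}

\subsection{The comparison theorem}

\begin{theorem}\label{thm:main}
Let $0\leq m\leq n\leq\omega$ and $m\leq k<\omega$. The morphism
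\[
  \theta^k_C\colon\Hpol(C)\to\Hk k(C)
\]
is an isomorphism for every $(n,m)$-category $C$ if and only if $n\leq1$,
$m=0$ or $k\geq m+2$. In all other cases there is a finite $(n,m)$-category
$C$ for which $H_{m+4}(\theta^k_C)$ is not injective.
\end{theorem}
\begin{proof}
Let $C$ be an $(n,m)$-category. A resolution of $C$ in $\oCat$ is cofibrant
and $m$-reversible. So if $m=0$ or $k\geq m+2$, then $\theta^k_C$ is an
isomorphism by Theorem~\ref{thm:strict} and Lemma~\ref{lem:unit}. The only
positive cases left are $n=m=1$ with $k\in\{1,2\}$. They are covered by
\cite[Corollary 8.2.2]{GM26}, which states that $\theta^k_C$ is an
isomorphism for every $1$-category $C$ and every $k\geq1$.

Suppose now that $n\geq2$, $m\geq1$ and $k\in\{m,m+1\}$. If $m=1$, take
$C=C_1$ and apply Proposition~\ref{prop:C1}. If $m\geq2$, take
$C=\Sigma^{m-2}C_2$. It is an $m$-category, hence an $(n,m)$-category, and
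Proposition~\ref{prop:C2} and \ref{par:susp} apply.
\end{proof}

\begin{corollary}
The functor $\Ho(\opCat k)\to\Ho(\oCat)$ is fully faithful if and only if
$k=0$. For $m\geq1$, the bound $k\geq m+2$ in Theorem~\ref{thm:strict} cannot
be lowered, even for cofibrant $X$.
\end{corollary}
\begin{proof}
The case $k=0$ is Corollary~\ref{cor:gpd}. Let $m\geq1$ and $k\in\{m,m+1\}$,
and let $X\to C$ be a resolution in $\oCat$ of a counterexample given by
Theorem~\ref{thm:main}. By Lemma~\ref{lem:unit}, $X\to\pi^kX$ is not a weak
equivalence. Hence neither is the derived counit $\pi^kX\to C$.
\end{proof}

\begin{theorem}\label{thm:range}
For every $(\omega,k)$-category $C$, the map $H_j(\theta^k_C)$ is bijective
for $j\leq k+2$ and surjective for $j=k+3$. For each $k\geq2$, there is a
finite $k$-category $C$ with $\Hpol_{k+3}(C)\neq0$ and $\Hk k_{k+3}(C)=0$.
\end{theorem}
\begin{proof}
Let $X\to C$ be a resolution in $\oCat$. Factor $\pi^kX\to C$ as
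$\pi^kX\to Y\to C$ by the small object argument in $\opCat k$, using only the
morphisms $\pi^k\Sph{j-1}\to\pi^k\Dsk j$ with $j\geq k+4$. By \ref{par:cosk},
the morphism $\pi^kX\to Y$ is bijective on cells of dimension $\leq k+3$. By
Proposition~\ref{prop:low}, $Y\to C$ is therefore a resolution in $\opCat k$.
The map $\lambda X\cong\lambda\pi^kX\to\lambda Y$ is an isomorphism in
degrees $\leq k+3$, which proves the first assertion. For the second, take
$C=\Sigma^{k-2}C_1$ and use Proposition~\ref{prop:C1} and \ref{par:susp}.
\end{proof}

\end{document}
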